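\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Classifying weighted projective degenerations of $\bP^n$ by their singular strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a weighted projective degeneration of $\bP^n$ the graph of its singular strata, and we classify, in every dimension, the degenerations for which any two edges meet and those for which no two edges meet. The first class consists exactly of the two infinite families of DeVleming, Li and Torres. This determines, for all $n$, the weighted projective degenerations of $\bP^n$ having a weight equal to $1$. We also construct degenerations depending on $\lfloor (n+1)/3\rfloor$ independent Markov triples, and we embed the hyperelliptic curves of every genus $g\ge5$ in klt degenerations of $\bP^{g-1}$.
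\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the question of which weighted projective spaces are limits of complex projective space. By a \emph{degeneration of $\bP^n$} we mean a normal Fano variety $X$ which is the special fiber of a flat projective family $\cX\to T$ over a smooth pointed curve, where $K_{\cX/T}$ is $\bQ$-Cartier and the general fiber is $\bP^n$. We assume $n\ge 2$, and all weighted projective spaces are well-formed.

For $n=2$ the answer is due to Hacking and Prokhorov \cite{HP}, following Manetti \cite{Man}: one gets the surfaces $\bP(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$. DeVleming, Li and Torres took iterated cones over these surfaces, and over degenerations of the quadric surface, to obtain examples in all dimensions. A subscript $k$ below means that a weight occurs $k$ times.

\begin{theorem}[{\cite[Theorem 1.6]{DLT}}]\label{thm:DLT}
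The following are degenerations of $\bP^n$:
\begin{enumerate}
\item $\bP(a^2,b^2,c^2,(abc)_{n-2})$, where $a^2+b^2+c^2=3abc$;
\item $\bP(a^2,b^2,2c^2,4abc,(2abc)_{n-3})$, where $n\ge3$ and $a^2+b^2+2c^2=4abc$.
\end{enumerate}
\end{theorem}

DeVleming \cite[Conjecture 4.64]{DeV} conjectured that there are no others for $n=3$. Chen and Lee \cite{CL} proved several cases of this for threefolds $\bP(1,a,b,c)$, under conditions on $\gcd(a,b)$. For $n\ge4$ there are others, for instance $\bP(2,3,3,4,18)$ and $\bP(2,12,21,49,126)$ \cite[\S5]{DLT}.

We prove a converse to Theorem \ref{thm:DLT} in all dimensions. Let $X=\bP(a_0,\dots,a_n)$ be a degeneration of $\bP^n$. The average $d$ of its weights is an integer. For $i\ne j$ put
\[
l_{ij}=\gcd\bigl(d,\ a_k : k\ne i,j\bigr).
\]
The \emph{singular graph} $G(X)$ has vertices $0,\dots,n$, and an edge $ij$ whenever $l_{ij}>1$. The irreducible components of the singular locus of $X$ are the strata $(x_i=x_j=0)$ indexed by the edges. Two of these components are transverse exactly when the corresponding edges are disjoint.

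\begin{theorem}\label{thm:main}
Let $X$ be a weighted projective degeneration of $\bP^n$. Then any two edges of $G(X)$ have a common vertex if and only if $X$ is one of the spaces in Theorem \ref{thm:DLT}.
\end{theorem}

If $a_0=1$, then every edge contains the vertex $0$. So we get a complete classification of the weighted projective degenerations with a smooth torus-fixed point.

\begin{corollary}\label{cor:one}
The space $\bP(1,a_1,\dots,a_n)$ is a degeneration of $\bP^n$ if and only if, up to reordering the weights, it is
\begin{enumerate}
\item $\bP(1,b^2,c^2,(bc)_{n-2})$, where $1+b^2+c^2=3bc$; or
\item $\bP(1,b^2,2c^2,4bc,(2bc)_{n-3})$, where $1+b^2+2c^2=4bc$.
\end{enumerate}
\end{corollary}

At the opposite extreme, there are at most three degenerations in each dimension.

\begin{theorem}\label{thm:transverse}
Let $X$ be a weighted projective degeneration of $\bP^n$. Then the edges of $G(X)$ are pairwise disjoint if and only if $X$ is $\bP^n$, $\bP(1,1,4,2_{n-2})$ or $\bP(2,3,3,4,18,6_{n-4})$.
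\end{theorem}

Both theorems rest on the following necessary condition, which holds whatever the graph is.

\begin{theorem}\label{thm:product}
For every weighted projective degeneration of $\bP^n$, the integers $l_{ij}$ are pairwise coprime and $d=\prod_{i<j}l_{ij}$.
\end{theorem}

The main case of Theorem \ref{thm:main} is that of a star with three or more edges. There, Theorem \ref{thm:product} turns one coefficient of the Hilbert polynomial into a sum of unit fractions whose product is small. Counting the sections of the limit of $\cO(1)$ bounds the same sum from below, independently of $n$. Six cases remain, and we exclude them by hand.

\begin{remark}
These results fall short of a full classification. We do not treat graphs containing both a pair of adjacent edges and a pair of disjoint edges. The next theorem shows that this remaining class is large.
\end{remark}

\subsection{Degenerations with several Markov triples}
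Replacing the cone of \cite{DLT} by a join gives the following.

\begin{theorem}\label{thm:join}
Let $\bP(a_0,\dots,a_n)$ and $\bP(a'_0,\dots,a'_{n'})$ be degenerations of $\bP^n$ and $\bP^{n'}$ whose average weights $d,d'$ are coprime. Then
\[
\bP(d'a_0,\dots,d'a_n,\,da'_0,\dots,da'_{n'})
\]
is a degeneration of $\bP^{n+n'+1}$. For each $n$ there is $\epsilon_n>0$ such that, for large $N$, at least $\epsilon_n(\log N)^{\lfloor (n+1)/3\rfloor}$ weighted projective degenerations of $\bP^n$ have all weights at most $N$.
\end{theorem}

\subsection{Applications to families of curves}
In \cite[\S6.2]{DLT}, hyperelliptic curves of genus $3$ and $4$ are embedded in klt degenerations of $\bP^{g-1}$, and the authors ask whether this can be done in higher genus. It can, compatibly with any given smoothing to canonical curves.

\begin{theorem}\label{thm:curves}
Let $\mathcal C\to\Spec\bC[[t]]$ be a smooth projective family of curves of genus $g\ge5$, with hyperelliptic special fiber and non-hyperelliptic generic fiber. Then the canonical embedding of the generic fiber extends to a closed embedding of $\mathcal C$ in a $\bQ$-Gorenstein family whose special fiber $Y$ is a klt degeneration of $\bP^{g-1}$. For $g\ge6$ one can always take the toric variety
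\[
Y=\bigl(x_0x_2-x_1^2=x_{g-3}x_{g-1}-x_{g-2}^2=0\bigr)\subset\bP(1_g,2,2).
\]
\end{theorem}

\section{Preliminaries}

We work over $\bC$. Until Section \ref{sec:applications}, $X=\bP(a_0,\dots,a_n)$ is a degeneration of $\bP^n$, and
\[
d=\frac{a_0+\dots+a_n}{n+1},\qquad \theta_i=\frac{a_i}{d}.
\]
We first pass to affine cones. The numerical assertions in the next lemma are also in \cite[\S2]{DLT}.

\begin{lemma}\label{lem:ring}
The number $d$ is an integer. Let $R=\bC[x_0,\dots,x_n]^{\mu_d}$, where $\mu_d$ acts with weights $a_i$, and grade $R$ by $\deg x_i=\theta_i$. After shrinking $T$, there is a flat graded $\cO_T$-algebra $\cR$ with special fiber $R$ whose generic fiber is a polynomial ring on $n+1$ generators of degree one. In particular
\begin{equation}\label{eq:basic}
\sum_{k\ge0}(\dim R_k)z^k=\frac1{(1-z)^{n+1}},\qquad \sum_{i=0}^n\theta_i=n+1,\qquad \prod_{i=0}^n\theta_i=\frac1d .
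\end{equation}
\end{lemma}

\begin{proof}
By inversion of adjunction, $\cX$ is klt near $X$. By Tsen's theorem the generic fiber is a projective space. Let $L$ be the closure of a hyperplane in it. After shrinking $T$ we have $(n+1)L\sim-K_{\cX/T}$, so $L$ is $\bQ$-Cartier and relatively ample.

The sheaves $\cO_{\cX}(kL)$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM}, so their restrictions to $X$ are reflexive. The class group of $X$ is $\bZ$, and $-K_X$ has degree $\sum a_i$. Hence $d$ is an integer and these restrictions are $\cO_X(kd)$. Since $H^1(X,\cO_X(kd))=0$, the relative section ring $\cR$ of $L$ has special fiber $R$. This gives the Hilbert series. The second formula is the definition of $d$, and the third says that $(L|_X)^n=d^n/\prod a_i$ equals $1$.
\end{proof}

By well-formedness, no prime divides $n$ of the weights. Therefore the $l_{ij}$ are pairwise coprime, and $l_{ij}$ is coprime to $a_i$ and $a_j$. Since $\sum a_k=(n+1)d$, it divides $a_i+a_j$. So $\mu_{l_{ij}}\subset\mu_d$ acts on $x_i,x_j$ by mutually inverse faithful characters and fixes the other coordinates. Every nontrivial element of $\mu_d$ lying in none of these subgroups moves at least three coordinates.

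As $d^n=\prod a_i$, a prime dividing some weight divides $d$. Once Theorem \ref{thm:product} is proved, it follows that such a prime divides all weights except the two at the ends of one edge. This gives the description of the singular locus in the introduction.

For $n=3$ the following is the Hilbert identity of Chen and Lee \cite{CL}.

\begin{lemma}\label{lem:hilbert}
We have
\begin{equation}\label{eq:hilbert}
\sum_{i<j}(l_{ij}^2-1)\,\theta_i\theta_j=\frac12\sum_{i=0}^n(\theta_i-1)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $z=e^{-s}$. Molien's formula and \eqref{eq:basic} give
\[
d\prod_{i=0}^n\frac{1-z^{\theta_i}}{1-z}
=\sum_{\zeta\in\mu_d}\ \prod_{i=0}^n\frac{1-z^{\theta_i}}{1-\zeta^{a_i}z^{\theta_i}} .
\]
By \eqref{eq:basic}, the left side is
\[
\prod_i\frac{\sinh(\theta_is/2)}{\theta_i\sinh(s/2)}
=1+\frac{s^2}{24}\sum_i(\theta_i^2-1)+O(s^4),
\]
and $\sum(\theta_i^2-1)=\sum(\theta_i-1)^2$. On the right side, $\zeta=1$ contributes $1$. The nontrivial elements of $\mu_{l_{ij}}$ contribute $\theta_i\theta_j(l_{ij}^2-1)s^2/12+O(s^3)$, because $\sum_{1\neq\eta\in\mu_l}|1-\eta|^{-2}=(l^2-1)/12$. All other elements contribute $O(s^3)$. Compare the coefficients of $s^2$.
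\end{proof}

\section{The product formula}

We lift a cover along the deformation, as in Schlessinger's proof of the rigidity of quotient singularities \cite{Sch}. We do this on the affine cone, whose general fiber is an affine space.

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $H=\prod\mu_{l_{ij}}\subset\mu_d$. We must show that $H=\mu_d$. Put $R'=\bC[x_0,\dots,x_n]^H$, which is graded by $\frac1d\bZ$. Let $U\subset\Spec R$ and $U'\subset\Spec R'$ be the images of the set where at most two coordinates vanish. The stabilizer in $\mu_d$ of any point of this set lies in $H$, so $U'\to U$ is finite \'etale. The ring $R'$ is Cohen--Macaulay and the complement of $U'$ has codimension $3$. Hence
\[
H^0(U',\cO)=R',\qquad H^1(U',\cO)=0 .
\]

Base change $\cR$ to the completed local ring $\bC[[t]]$ of $T$. Let $U_m\subset\Spec\cR/t^m$ be the open subscheme supported on $U$. The cover $U'\to U$ lifts uniquely to a finite \'etale cover $U'_m\to U_m$. By uniqueness, the $\mathbb G_m$-action with weights $a_i$ lifts as well. The vanishing of $H^1$ shows that the graded rings $R'_m=H^0(U'_m,\cO)$ are flat over $\bC[t]/t^m$, and that $R'_{m+1}/t^m=R'_m$.

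Taking the inverse limit in each degree gives a graded $\cR$-algebra $\cR'$, flat over $\bC[[t]]$, with $\cR'/t=R'$. It is finite over $\cR$ by Nakayama's lemma, it is Cohen--Macaulay, and it is \'etale over the points of $U$. The locus in $\Spec\cR$ over which it is not \'etale is closed and homogeneous. It has codimension at least $3$ in the special fiber, and so also in the generic fiber.

Let $K=\bC((t))$. The algebra $\cR'_K$ is a graded maximal Cohen--Macaulay module over the polynomial ring $\cR_K$, so it is free. Comparing Hilbert series shows that its rank is $[\mu_d:H]$. Its discriminant has no zeros in codimension one, so $\cR_K\to\cR'_K$ is \'etale. The fiber over the origin is then a reduced, finite-dimensional, nonnegatively graded algebra with degree zero part $K$. So it equals $K$, and $H=\mu_d$.
\end{proof}

\begin{corollary}\label{cor:form}
Put $q_i=\prod_{j\ne i}l_{ij}$. There are positive integers $r_i$ such that
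\[
\theta_i=\frac{r_i}{q_i},\qquad \gcd(r_i,q_i)=1,\qquad \prod_{i=0}^n r_i=d .
\]
\end{corollary}

\begin{proof}
The integer $d/q_i$ is the product of the $l_{jk}$ with $j,k\ne i$, so it divides $a_i$. Let $r_i$ be the quotient. It is coprime to $q_i$ because $a_i$ is. Finally, $\prod q_i=d^2$ and $\prod\theta_i=1/d$.
\end{proof}

\begin{example}
The space $\bP(1,6,9,12,32)$ is among the candidates listed in \cite[\S2]{DLT}. It has $d=12$ and $\prod l_{ij}=6$, so it is not a degeneration of $\bP^4$.
\end{example}

\section{Degenerations with adjacent strata}

If any two edges of a graph meet, then its edges lie in a triangle or they form a star. In both cases we single out the vertices $0,1,2$ and put
\[
J=\{j\ge3:\theta_j\ne1\},\qquad s_1=\sum_{j\in J}(\theta_j-1),\qquad s_2=\sum_{j\in J}(\theta_j-1)^2 .
\]
Then $\theta_0+\theta_1+\theta_2=3-s_1$, so
\[
\sum_{i=0}^2(\theta_i-1)^2=(2-s_1)^2+2-2(\theta_0\theta_1+\theta_0\theta_2+\theta_1\theta_2).
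\]
Thus \eqref{eq:hilbert} becomes
\begin{equation}\label{eq:split}
\sum_{i<j\le2}l_{ij}^2\theta_i\theta_j+\sum_{i<j,\ j\ge3}(l_{ij}^2-1)\theta_i\theta_j
=1+\frac{(2-s_1)^2+s_2}{2}.
\end{equation}

\subsection{Triangles}

\begin{proposition}\label{prop:triangle}
If all edges of $G(X)$ lie in $\{0,1,2\}$, then $X$ is one of the spaces in Theorem \ref{thm:DLT}.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:form}, $\theta_j$ is an integer for $j\ge3$, and there are positive integers $e_i$ with
\[
l_{12}=e_0r_0,\qquad l_{02}=e_1r_1,\qquad l_{01}=e_2r_2,\qquad e_0e_1e_2=\prod_{j\in J}\theta_j .
\]
Then $a_i=e_ir_i^2$ for $i\le2$, and \eqref{eq:split} reads
\[
\frac{e_0+e_1+e_2}{e_0e_1e_2}=1+\frac{(2-s_1)^2+s_2}{2}.
\]
Since $s_1<3$, the list $(\theta_j)_{j\in J}$ is empty, $(2)$, $(3)$ or $(2,2)$. For $(3)$ the two sides are $5/3$ and $3$. For $(2,2)$ the left side is at most $3/2$ and the right side is $2$. So these two cases do not occur.

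Write $(a,b,c)=(r_0,r_1,r_2)$. If $J$ is empty, then all $e_i=1$, $d=abc$, and $a^2+b^2+c^2=3d$. In the remaining case we may take $(e_0,e_1,e_2)=(1,1,2)$. Then $d=2abc$, one weight is $2d$, and $a^2+b^2+2c^2=2d$. In both cases all other weights equal $d$.
\end{proof}

\subsection{Stars}
The following estimate is what makes the argument independent of the dimension.

\begin{lemma}\label{lem:variance}
Let $\theta_1,\dots,\theta_n$ be positive real numbers with $\prod\theta_i=1$, and suppose that $\gamma=\sum(\theta_i-1)$ lies in $[\frac{29}{30},1)$. Suppose that exactly $n$ nonzero vectors $v\in\bZ_{\ge0}^n$ satisfy $v\cdot\theta\le1$. Then $\sum(\theta_i-1)^2>\frac{22}{15}$.
\end{lemma}

\begin{proof}
Let $\kappa\ge1$ be the number of $i$ with $\theta_i>1$. Call $v$ \emph{extra} if $v\cdot\theta\le1$ and $|v|=\sum v_i\ge2$. By hypothesis there are exactly $\kappa$ extra vectors.

Call an index $i$ \emph{low} if $\theta_i\le\frac12$, and \emph{middle} if $\frac12<\theta_i<1$. An extra vector involves only low indices, or else low indices and a single middle index with coefficient one. In particular the number $h$ of low indices is positive. Let $\alpha\le\beta$ be the two smallest $\theta_i$.

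The function $f(x)=x-1-\log x$ is nonnegative and decreasing on $(0,1]$, and $\sum f(\theta_i)=\gamma$. We will use the values
\begin{equation}\label{eq:values}
f(\tfrac12)>0.193,\quad f(\tfrac13)>0.431,\quad f(\tfrac14)>0.636,\quad f(\tfrac15)>0.809 .
\end{equation}
Put
\[
\sigma=\sum_{\theta_i<1}(1-\theta_i),\quad A=\sum_{\theta_i<1}(1-\theta_i)^2,\quad
B=\sum_{\theta_i>1}(\theta_i-1)^2,\quad C=\sum_{\theta_i<1}f(\theta_i),
\]
and $y=\sum_{\theta_i>1}(\theta_i-1)=\gamma+\sigma$. Then $C<1$ and $B\ge y^2/\kappa$. We must show that $A+B>\frac{22}{15}$.

We claim that
\begin{equation}\label{eq:lambda}
\kappa\le\lambda\sigma\quad\Longrightarrow\quad B\ge\frac{58}{15\lambda}\quad\text{and}\quad C<1-\frac{2\lambda}{(\lambda+2/3)^2}.
\end{equation}
The first inequality follows from $y^2\ge4\gamma\sigma$. For the second, use $f(1+x)\ge x^2/(2+4x/3)$ for $x\ge0$, which one checks by differentiating. With Cauchy--Schwarz it gives
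\[
\gamma-C\ \ge\ \frac{y^2}{2\kappa+4y/3}\ \ge\ \frac{y^2}{(2\lambda+4/3)y-2\lambda\gamma}\ \ge\ \frac{2\lambda\gamma}{(\lambda+2/3)^2},
\]
and the claim follows because $\gamma<1$.

\medskip\noindent\textbf{Case 1: $\alpha>\frac13$.}
Extra vectors have $|v|=2$. If $j$ middle indices occur in them, these have $\theta_i<\frac23$. So $\kappa\le h(\frac{h+1}2+j)$ and
\[
y\ \ge\ \frac{29}{30}+\frac h2+\frac j3\ \ge\ \Bigl(\frac45+\frac h3\Bigr)+\frac{\kappa}{3h}.
\]
Therefore $B\ge y^2/\kappa\ge\frac49+\frac{16}{15h}$. As $A\ge h/4$, we get $A+B\ge\frac49+\frac4{\sqrt{15}}>1.47$.

\medskip\noindent\textbf{Case 2: $\alpha\le\frac13$ and $h=1$.}
At most $(1-\alpha)/\alpha$ extra vectors involve the low index alone, and at most $(1-\theta_i)/\alpha$ involve a given middle index $i$. So \eqref{eq:lambda} applies with $\lambda=1/\alpha$.

If $\alpha\le\frac14$, it gives $f(\alpha)+\frac{72}{49}\alpha<1$. This is false, since the left side is decreasing on $(0,\frac14]$ and exceeds $1$ at $\frac14$. Hence $\alpha>\frac14$, and $A+B\ge(1-\alpha)^2+\frac{58}{15}\alpha>1.5$.

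\medskip\noindent\textbf{Case 3: $\alpha\le\frac13$ and $h\ge2$.}
From $C<1$ and \eqref{eq:values} we get $h\le3$ and $\alpha>\frac15$. We also get that $\alpha\le\frac14$ forces $h=2$ and $\beta>\frac13$, and that $h=3$ forces $\beta>\frac13$.

We first show that $\kappa\le9\sigma$. If $h=2$, at most $9$ extra vectors involve only low indices: seven with $|v|\le3$ and two with $|v|=4$. These indices contribute at least $\frac76$ to $\sigma$. If $h=3$, there are at most $12$ such vectors, and the low indices contribute at least $\frac53$.

At most three nonzero vectors have $v\cdot\theta<\frac12$. Their values are among $\alpha,\beta,2\alpha$ if $h=2$, and among the three low $\theta_i$ if $h=3$. In increasing order, these values exceed $\frac15,\frac14,\frac13$. So a middle index $i$ occurs in at most $9(1-\theta_i)$ extra vectors. This proves $\kappa\le9\sigma$.

Now \eqref{eq:lambda} gives $C<0.808$, so by \eqref{eq:values} we have $h=2$, $\alpha>\frac14$ and $\beta>\frac13$. At most six extra vectors involve only low indices. If there are six, then $\alpha+2\beta\le1$, so $2-\alpha-\beta>\frac43$. In any event their number is at most $5(2-\alpha-\beta)$. A middle index $i$ occurs in no extra vector if $1-\theta_i<\alpha$, in one if $\alpha\le1-\theta_i<\beta$, and in two if $\beta\le1-\theta_i$.

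If no middle index occurs twice, then $\kappa\le5\sigma$, and
\[
A+B\ge\tfrac49+\tfrac14+\tfrac{58}{75}=\tfrac{1321}{900}>\tfrac{22}{15}.
\]
Otherwise $\kappa\le6\sigma$ and $A\ge\frac49+(1-\beta)^2+\beta^2\ge\frac{17}{18}$. Then $A+B\ge\frac{17}{18}+\frac{29}{45}>1.5$.
\end{proof}

\begin{proposition}\label{prop:star}
The edges of $G(X)$ do not form a star with $m\ge3$ edges.
\end{proposition}

\begin{proof}
Suppose that the edges are $01,\dots,0m$, and write $l_i=l_{0i}$. By Theorem \ref{thm:product} and Corollary \ref{cor:form},
\[
d=l_1\cdots l_m\ge30\cdot7^{m-3},\qquad a_0=r_0=1,\qquad \theta_i=r_i/l_i\quad(i\ge1).
\]
Since $l_i$ and $r_i$ are coprime divisors of $d$, the number
\[
\tau_i=l_i^2\theta_0\theta_i=\frac{l_ir_i}{d}
\]
is the reciprocal of a positive integer. Order the edges so that $\tau_1\ge\dots\ge\tau_m$.

\medskip\noindent\textbf{Claim 1.} $\tau_1+\dots+\tau_m>\frac65$.

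By \eqref{eq:basic}, $\theta_1\cdots\theta_n=1$ and $\sum_{i\ge1}(\theta_i-1)=1-1/d$. Since $a_0=1$, the $n+1$ monomials of $R_1$ correspond to the vectors $v\in\bZ^n_{\ge0}$ with $\sum_{i\ge1}v_i\theta_i\le1$. So Lemma \ref{lem:variance} applies, and \eqref{eq:hilbert} gives
\[
\sum_{i=1}^m\tau_i>\frac12\sum_{i=0}^n(\theta_i-1)^2>\frac12\Bigl(\frac{29^2}{30^2}+\frac{22}{15}\Bigr)>\frac65 .
\]

\medskip\noindent\textbf{Claim 2.} $\tau_1=1$.

Both $l_1l_2l_3$ and $r_1r_2r_3$ divide $d$, so $\tau_1\tau_2\tau_3\le1/d$. Suppose that $\tau_1\le\frac12$. If $\tau_2\le\frac14$, then
\[
\sum_{i=1}^m\tau_i\le\frac34+(m-2)d^{-1/3}<1.1 .
\]
Otherwise $\tau_1,\tau_2\in\{\frac12,\frac13\}$, and since $(m-2)/d\le\frac1{30}$,
\[
\sum_{i=1}^m\tau_i\le\tau_1+\tau_2+\frac1{30\tau_1\tau_2}\le\frac{17}{15}.
\]
Both bounds contradict Claim 1.

\medskip\noindent\textbf{Claim 3.} The list $(\theta_j)_{j\in J}$ is one of $(\frac12)$, $(\frac13)$, $(\frac32)$, $(\frac12,3)$, $(\frac23)$, $(\frac13,2)$.

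Put $D=\prod_{j\in J}l_j\ge2$ and $\rho=\prod_{j\in J}r_j$. Claim 2 says that $d=l_1r_1$, so $r_1=l_2D$ and $l_1=r_2\rho$. Hence
\[
\gcd(D,\rho)=1,\qquad \tau_2=\frac1{D\rho},\qquad \theta_1\theta_2=\frac D\rho .
\]
By Claim 1 we have $(m-1)\tau_2>\frac15$, that is, $D\rho<5(m-1)$. As $D$ is a product of $m-2$ pairwise coprime integers greater than $1$, this forces $m\le4$. We also have
\begin{equation}\label{eq:amgm}
2\sqrt{D/\rho}\le\theta_1+\theta_2<3-s_1 .
\end{equation}

If $m=4$, then $6\le D\le14$ and $\rho=1$. So $3-s_1=5-1/l_3-1/l_4\le5-2/\sqrt D$, which contradicts \eqref{eq:amgm}. Thus $m=3$ and $D\rho\le9$. If $\rho=1$, then \eqref{eq:amgm} reads $2\sqrt D<4-1/D$, so $D\le3$. If $\rho>1$, then $(D,\rho)$ is $(2,3)$ or $(3,2)$. The claim follows.

\medskip
To finish, put $W=(l_3^2-1)\theta_3$. Equation \eqref{eq:split} becomes
\[
\frac Wd=\frac{(2-s_1)^2+s_2}{2}-\frac D\rho-\frac1{D\rho},
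\]
which determines $d$ in each of the six cases:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
(\theta_j)_{j\in J}&(\frac12)&(\frac13)&(\frac32)&(\frac12,3)&(\frac23)&(\frac13,2)\\ \hline
W&3/2&8/3&9/2&3/2&16/3&8/3\\
W/d&3/4&4/9&5/12&17/12&10/9&4/9\\
d&2&6&54/5&18/17&24/5&6
\end{array}
\]
All of these contradict $d\ge30$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:one}]
Suppose that any two edges of $G(X)$ meet. By Proposition \ref{prop:star} they lie in a triangle, and Proposition \ref{prop:triangle} applies. Conversely, in Theorem \ref{thm:DLT} all weights after the first three are multiples of $d$. So all edges lie in $\{0,1,2\}$, and any two of them meet.

If $a_0=1$, then $l_{ij}=1$ for all $i,j\ge1$. So $X$ is a member of one of the two families with a weight equal to $1$. These members are the spaces in Corollary \ref{cor:one}, and they are degenerations of $\bP^n$ by Theorem \ref{thm:DLT}.
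\end{proof}

\section{Degenerations with transverse strata}

\begin{proof}[Proof of Theorem \ref{thm:transverse}]
The listed spaces are degenerations of $\bP^n$ by \cite{DLT}, and their graphs consist of zero, one and two disjoint edges.

Conversely, suppose that the edges are pairwise disjoint. By Theorem \ref{thm:product}, $\mu_d=\prod\mu_{l_{ij}}$, and the factors act on disjoint pairs of coordinates. So $R$ is the tensor product of a polynomial ring with one ring $\bC[y,y',w]/(yy'-w^{l})$ for each edge $ij$, where $l=l_{ij}$. Call a generator \emph{heavy} if its degree exceeds $1$. By \eqref{eq:basic}, the degrees of the heavy generators and the degrees of the relations form the same multiset. If there are no edges, then $X=\bP^n$.

Otherwise, order the edges so that their relations have degrees $\delta_1\le\dots\le\delta_m$. A generator belonging to an edge has smaller degree than the relation of that edge. So the first $k$ edges have at most $k-1$ heavy generators in total, and their degrees form a submultiset of $\delta_1,\dots,\delta_{k-1}$.

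An edge with no heavy generator has $l=2$ and a relation of degree $2$. The first edge is of this kind. No other edge is, because the $l_{ij}$ are pairwise coprime. By induction, for $k\ge2$ the $k$th edge has exactly one heavy generator, and it has degree $\delta_{k-1}$. This generator is not $w$, since $\deg y+\deg y'=l\deg w$. Hence $l=\delta_k=\delta_{k-1}+1$.

The values of $l$ are therefore $2,3,\dots,m+1$, and coprimality gives $m\le2$. The polynomial factor has a single heavy generator, of degree $\delta_m$. Apart from entries equal to $1$, the list of the $\theta_i$ is thus $(\frac12,\frac12,2)$ with $d=2$, or $(\frac12,\frac12,\frac13,\frac23,3)$ with $d=6$.
\end{proof}

\section{Applications}\label{sec:applications}

We now run Lemma \ref{lem:ring} backwards. Let $\cR$ be a finitely generated flat graded $\cO_T$-algebra whose generic fiber is a standard graded polynomial ring, and whose special fiber is a normal domain. Near the special fiber, $\Proj\cR$ is normal. That fiber is an integral principal divisor, so after localizing $T$ the class group is generated by the hyperplane class. The family is therefore $\bQ$-Gorenstein, and its special fiber is a degeneration of projective space.

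\subsection{Joins}

\begin{proof}[Proof of Theorem \ref{thm:join}]
After base change, the algebras $\cR$ and $\cR'$ which Lemma \ref{lem:ring} attaches to the two degenerations are defined over the same curve. The algebra $\cR\otimes_{\cO_T}\cR'$ is flat, and its generic fiber is a polynomial ring. Its special fiber is
\[
\bC[x_0,\dots,x_n,x'_0,\dots,x'_{n'}]^{\mu_d\times\mu_{d'}}.
\]
Since $d$ and $d'$ are coprime, this is the $dd'$th Veronese subring for the weights $d'a_i$ and $da'_j$. This proves the first statement. The new weights are well-formed and have average $dd'$. Taking $\cR'=\cO_T[x'_0]$ recovers the cone construction of \cite{DLT}.

For the count, put $r=\lfloor(n+1)/3\rfloor$. We use the Markov triples $(1,F_{2k-1},F_{2k+1})$, where the $F_j$ are the Fibonacci numbers. Since $\gcd(F_i,F_j)=F_{\gcd(i,j)}$, the surfaces attached to $k_1,\dots,k_r$ can be joined whenever the numbers $4k_i^2-1$ are pairwise coprime. Taking cones then gives a degeneration of $\bP^n$. Its integers $l_{ij}>1$ are the $F_{2k_i\pm1}>1$, so it determines the set $\{k_1,\dots,k_r\}$.

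Fix $p_0$, let $P$ be the product of the primes up to $p_0$, and let each $k_i$ range over $P,2P,\dots,MP$. No prime $p\le p_0$ divides $4k_i^2-1$. A larger prime divides it for at most $2(M/p+1)$ values of $k_i$, and only if $p\le2MP+1$. So the proportion of tuples failing the coprimality condition is at most $8\binom r2/p_0+O(1/M)$.

If $p_0$ and then $M$ are large, we obtain at least $M^r/(2\,r!)$ distinct degenerations. Their weights are at most $e^{O(M)}$, which proves the second statement.
\end{proof}

\begin{example}
Joining $\bP(1,1,4)$ and $\bP(1,25,169)$ shows that $\bP(2,50,65,65,260,338)$ is a degeneration of $\bP^5$.
\end{example}

\subsection{Embedding hyperelliptic curves}
For $g\geq 6$, the variety $Y$ in Theorem \ref{thm:curves} is an iterated cone over the join of two copies of $\bP(1,1,4)$. The homomorphism $\varphi$ below describes the ribbon which is the flat limit of the canonical curves; see Fong \cite{Fong} and Polishchuk--Rains \cite{PR}.

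\begin{proof}[Proof of Theorem \ref{thm:curves}]
Write the special fiber $C$ as $w^2=F(p,q)$, with $F$ a binary form of degree $2g+2$. Let $V_m$ denote the binary forms of degree $m$. The canonical ring $\mathcal S$ of the family is flat over $\bC[[t]]$, and its special fiber $S$ has
\[
S_k=V_{k(g-1)}\oplus wV_{k(g-1)-g-1}.
\]
Let $I$ be the ideal of the rational normal curve $x_i=p^{g-1-i}q^i$. Choose lifts $\tilde x_i\in\mathcal S_1$ of these sections. Let $e\ge1$ be the largest integer such that $Q(\tilde x)\in t^e\mathcal S$ for all $Q\in I$. It is finite because the generic fiber is not hyperelliptic. We get a homomorphism of graded modules
\[
\varphi\colon I\to S,\qquad \varphi(Q)=t^{-e}Q(\tilde x)\bmod t .
\]

The part of $\varphi$ invariant under $w\mapsto-w$ is a section of the normal bundle of the rational normal curve. Every such section comes from a linear vector field. So we can remove this part by changing the $\tilde x_i$ by multiples of $t^e$. If the anti-invariant part also vanishes, then $e$ increases and we repeat. The process stops, since otherwise the lifts would converge to sections satisfying all the equations in $I$.

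We may thus assume that $\varphi$ is nonzero and anti-invariant. It then induces a nonzero map from the conormal bundle to $w\cdot\cO_{\bP^1}(-g-1)$.

Let $Q_1=x_0x_2-x_1^2$ and $Q_2=x_{g-3}x_{g-1}-x_{g-2}^2$. On the rational normal curve, the partial derivatives of $Q_1$ are divisible by $p^{g-3}$, and those of $Q_2$ by $q^{g-3}$. Hence
\[
\varphi(Q_1)=\lambda_1wp^{g-3},\qquad \varphi(Q_2)=\lambda_2wq^{g-3}
\]
for some constants $\lambda_1,\lambda_2$.

Identify $\bP^{g-1}$ with the space of binary forms $\psi(\xi,\eta)$ of degree $g-1$. The $\mathrm{SL}_2$-translates of either $Q_i$ span the coefficients of the Hessian of $\psi$. At $\xi^{g-1}$, the differential of the Hessian is a nonzero multiple of $\psi\mapsto\xi^{g-3}\psi_{\eta\eta}$, whose kernel is the tangent space to the cone over the curve. So these translates generate the conormal bundle. For a general choice of the coordinates $p,q$ we therefore have $\lambda_1\lambda_2\ne0$.

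If $g\ge6$, keep these quadrics. If $g=5$, replace them by two general quadrics in $I$. Then $\varphi(Q_1)/w$ and $\varphi(Q_2)/w$ still have no common zero. The two quadrics cut out a smooth quartic del Pezzo surface: use Bertini's theorem away from the curve, and along it the fact that two general sections of a globally generated rank $3$ bundle on a curve are everywhere independent. In either case put
\[
\mathcal Y=\bigl(Q_1(x)=t^eu_1,\ Q_2(x)=t^eu_2\bigr)\subset\bP(1_g,2,2)\times\mathbb A^1_t .
\]
This family is flat, with fiber $\bP^{g-1}$ for $t\ne0$. The affine cone over its special fiber $Y$ is the product of an affine space with two $A_1$ surface singularities if $g\ge6$, and with the cone over the del Pezzo surface if $g=5$. This cone is klt, so $Y$ is a klt degeneration of $\bP^{g-1}$.

The sections $\tilde x_i$ and $u_i=t^{-e}Q_i(\tilde x)$ define a morphism $\mathcal C\to\mathcal Y\times_{\mathbb A^1}\Spec\bC[[t]]$ extending the canonical embedding. On $C$, the $x_i$ embed $\bP^1$. Near each point of $\bP^1$, one of the $u_i$ is $w$ times a unit. So the morphism is a closed embedding on $C$, and hence on $\mathcal C$.
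\end{proof}

\end{document}
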